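\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Sg}{\mathbf{\Sigma}_g}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title[Unboundedness of the autonomous metric]{An elementary proof that the
autonomous metric on $\Ham(\Sg)$ is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenbursky proved that the group of Hamiltonian diffeomorphisms of a closed
surface of genus at least two has infinite diameter in the autonomous metric.
We give a short proof which uses only Sard's theorem and basic topology of
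surfaces. It consists of pinching off a handle and counting how often, on
average, a trajectory goes exactly twice around it.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Sg$ be a closed oriented surface of genus $g\geq 2$ with an area form
$\omega$. A smooth function $H\colon\Sg\to\R$ determines a vector field $X_H$
by the equation $\omega(X_H,\cdot)=dH$, and the time-one map of its flow is
said to be \emph{autonomous}. These maps generate the group $\Ham(\Sg)$ of
Hamiltonian diffeomorphisms \cite{Ba}. The \emph{autonomous norm}
$\|f\|_{\Aut}$ is the least number of autonomous factors needed to write $f$,
and $\mathbf d_{\Aut}(f,f')=\|f'f^{-1}\|_{\Aut}$ is the \emph{autonomous
metric}. The purpose of this note is to give an elementary proof of the
following theorem of Brandenbursky \cite{B1}.

\begin{mainthm}\label{T:main}
The group $\Ham(\Sg)$ is unbounded in the autonomous metric. More precisely,
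there are $f\in\Ham(\Sg)$ and $\varepsilon>0$ such that
$\|f^n\|_{\Aut}\geq(\varepsilon n-1)/6$ for all $n\geq1$.
\end{mainthm}

Collapsing a curve which cuts off a handle turns loops in $\Sg$ into words in a
free product $\Z^2*K$. A letter from $\Z^2$ in the cyclic word of a simple
closed curve crossing the collapsed curve essentially is never a square, and
almost every orbit of an autonomous flow is a point or a simple closed curve.
So we fix a generator $a$ of $\Z^2$ and count the letters $a^{\pm2}$, with
signs, along trajectories. The average count is bounded on autonomous maps,
and it grows linearly on the powers of an explicit product of two of them.

\begin{rem}
The proof in \cite{B1}, see also \cite{B2,BS}, takes its quasi-morphisms from
the work of Bestvina and Fujiwara on mapping class groups \cite{BF}. It also
needs a continuity theorem in order to reduce to Morse Hamiltonians, and
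theorems of Polterovich and Banyaga in order to get non-triviality on
$\Ham(\Sg)$. Other proofs pass through topological entropy \cite{BM,B3}. The
recent paper \cite{B3} also uses the quasi-morphisms of Barge and Ghys, and it
characterizes vanishing on autonomous maps in terms of simple closed curves.
None of these results is needed below.
\end{rem}

\begin{rem}
As in \cite{B1}, we average over $\Sg$ a quasi-morphism which does not grow
along simple closed curves. The averaging is due to Polterovich \cite{P}, see
also \cite{GG}. Quasi-morphisms bounded on simple closed curves were
constructed by Calegari \cite{C} using hyperbolic geometry; for related
explicit constructions on free groups see \cite{BST,BKS}. Our counting function
is one of Rolli's quasi-morphisms on free products \cite{R}. Overlapping twists
are familiar test maps, see \cite{I,PS}. What appears to be new is the use of
the pinched surface. It reduces the statement about simple curves to the
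removal of a bigon (Proposition \ref{P:simple}), and non-triviality to an
inspection of signs (Proposition \ref{P:example}).
\end{rem}

\section{Preliminaries}

Rescaling $\omega$ changes neither $\Ham(\Sg)$ nor the set of autonomous maps,
so we assume that $\area(\Sg)=1$. Paths are concatenated from left to right. We
use three textbook facts.
\begin{itemize}
\item[(F1)] The center of $\pi_1(\Sg)$ is trivial \cite[Chapter 1]{FM}.
\item[(F2)] A contractible simple closed curve in a surface bounds a disc
\cite[Theorem 1.7]{E}.
\item[(F3)] A non-contractible simple closed curve in the torus represents a
primitive element of $\Z^2$, i.e.\ one which is not a proper power
\cite[Proposition 1.5]{FM}.
\end{itemize}

\subsection{Quasi-morphisms}

A real function $\psi$ on a group is a \emph{quasi-morphism of defect at most
$D$} if $|\psi(uv)-\psi(u)-\psi(v)|\leq D$ for all $u,v$.

Let $c\subset\Sg$ be a smooth simple closed curve which bounds a one-holed
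torus. Collapsing $c$ to a point $z$ gives a map
$$
q\colon\Sg\to X=T\vee S,
$$
where $T$ is a torus and $S$ is a closed surface of genus $g-1\geq1$. We
identify $\Sg\setminus c$ with $X\setminus\{z\}$, and we write $T=\R^2/\Z^2$
with positively oriented coordinates $(s,r)$ in which $z=(0,0)$. Then
$$
G:=\pi_1(X,z)=\Z^2*K,\qquad\text{where } K=\pi_1(S,z).
$$
We write $G$ multiplicatively and denote by $a\in\Z^2$ the class of the loop
$t\mapsto(t,0)$. Each $u\in G$ is given by a unique \emph{reduced word}, whose
\emph{letters} are non-trivial elements taken alternately from $\Z^2$ and $K$.
Set
$$
\psi(u):=\#\{\text{letters of $u$ equal to }a^2\}
-\#\{\text{letters of $u$ equal to }a^{-2}\}.
$$
Note that $\psi(u^{-1})=-\psi(u)$, and that $|\psi|\leq1$ on both free factors.

\begin{lem}[cf.\ {\cite[Proposition 4.1]{R}}]\label{L:psi}
The function $\psi$ is a quasi-morphism of defect at most $3$.
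\end{lem}

\begin{proof}
To reduce the concatenation of two reduced words, one cancels some pairs of
mutually inverse letters and then merges at most one pair of letters into a
single letter. Cancelling does not change the count. Merging involves three
letters, each of which counts $0$ or $\pm1$.
\end{proof}

\subsection{Polterovich construction}\label{S:polt}

Join $z$ to each $y\in X$ by a path $\sigma_y$ as follows. If $y\in T$, take
the straight segment in the square $(-\frac12,\frac12]^2$. If $y\in S$, take a
shortest geodesic for a fixed Riemannian metric on $S$. These paths have
bounded length, and they depend continuously on $y$ outside a closed set of
measure zero.

Let $f\in\Ham(\Sg)$, let $\{f_t\}$ be an isotopy from the identity to $f$, and
let $x\in\Sg$. Denote by $\gamma(f,x)\in G$ the class of the loop which follows
$\sigma_{q(x)}$, then the path $q(f_t(x))$, and then $\sigma_{q(f(x))}$
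backwards.

This class is independent of the isotopy. Indeed, two isotopies differ by a
loop $\{\phi_t\}$ of diffeomorphisms based at the identity. For any loop
$\lambda$ at $x$, the map $(t,t')\mapsto\phi_t(\lambda(t'))$ shows that the
loop $\phi_t(x)$ commutes with $\lambda$ in $\pi_1(\Sg,x)$. So $\phi_t(x)$ is
contractible by (F1). Concatenating isotopies, we get
\begin{equation}\label{eq:cocycle}
\gamma(ff',x)=\gamma(f',x)\,\gamma(f,f'(x)).
\end{equation}

For a Hamiltonian isotopy $\{f_t\}_{t\in[0,\tau]}$ starting at the identity,
\begin{equation}\label{eq:finite}
\text{the set }\{\gamma(f_t,x)\mid x\in\Sg,\ t\in[0,\tau]\}\text{ is finite.}
\end{equation}
The reason is that the trajectories form a compact family of paths, so the
lifts of all these loops to the universal cover of $X$, starting at a fixed
point, stay in one compact set. Moreover, $x\mapsto\gamma(f,x)$ is locally
constant outside a closed set of measure zero. Hence we may define
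$$
\Phi(f):=\int_{\Sg}\psi(\gamma(f,x))\,\omega .
$$
Apply Lemma \ref{L:psi} to \eqref{eq:cocycle} and integrate. Since $f'$
preserves $\omega$, we obtain
\begin{equation}\label{eq:defect}
|\Phi(ff')-\Phi(f)-\Phi(f')|\leq3\qquad\text{for all }f,f'\in\Ham(\Sg).
\end{equation}

\section{Proofs}

\subsection{Curves traced by autonomous flows}

\begin{prop}\label{P:simple}
Let $\delta$ be a smooth simple closed curve in $\Sg$, and let $u\in G$ be
freely homotopic to $q\circ\delta$. Then $|\psi(u^j)|\leq7$ for all $j\geq0$.
\end{prop}

\begin{proof}
Isotope $\delta$ so that it is transverse to $c$ and meets $c$ in as few points
as possible. We shall find a conjugate $w$ of $u$ with $|\psi(w^j)|\leq1$ for
all $j\geq 0$. This suffices, because $|\psi(vw^jv^{-1})-\psi(w^j)|\leq6$ for
every $v\in G$ by Lemma \ref{L:psi}.

If $\delta$ misses $c$, then $u$ is conjugate into a free factor and we are
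done. Otherwise $c$ cuts $\delta$ into an even number of arcs. The map $q$ turns
them into simple loops at $z$, lying alternately in $T$ and in $S$.

None of these loops is contractible. If one were, it would bound a disc in $T$
or $S$ by (F2), and so the corresponding arc and a subarc of $c$ would bound a
disc on one side of $c$. Pushing an innermost arc of $\delta$ in this disc
across $c$ would remove two intersection points, contrary to minimality.

Thus the loops spell a reduced word $w$ of even length which is conjugate
to $u$. By (F3) its letters from $\Z^2$ are primitive, so none of them is
$a^{\pm2}$. The reduced word of $w^j$ is that of $w$ repeated $j$ times, and
therefore $\psi(w^j)=0$.
\end{proof}

\begin{prop}\label{P:aut}
If $h$ is autonomous, then $|\Phi(h)|\leq3$.
\end{prop}

\begin{proof}
Let $h=h_1$, where $\{h_t\}$ is the flow of a smooth function $H$. By Sard's
theorem the critical values of $H$ form a null set. Near a regular point $H$ is
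a coordinate function, so the regular points lying on critical levels form a
null set too. Hence almost every $x$ either is a critical point or lies on a
regular level.

In the first case $x$ is stationary and $\gamma(h^n,x)=1$ for all $n$. In the
second case the component of the level through $x$ is a simple closed curve,
which $x$ traverses with some minimal period $\tau>0$. Write $n=j\tau+t$ with
$j$ an integer and $0\leq t<\tau$. By \eqref{eq:cocycle},
$$
\gamma(h^n,x)=\gamma(h_\tau,x)^j\,\gamma(h_t,x).
$$
Proposition \ref{P:simple} applies to $\gamma(h_\tau,x)$, and the last factor
takes finitely many values by \eqref{eq:finite}. So in both cases the sequence
$\psi(\gamma(h^n,x))$ is bounded.

By \eqref{eq:cocycle} and Lemma \ref{L:psi}, the functions
$\frac1n|\psi(\gamma(h^n,\cdot))|$ are all bounded by the constant
$3+\max_y|\psi(\gamma(h,y))|$. Dominated convergence gives
\begin{equation}\label{eq:vanish}
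\lim_{n\to\infty}\Phi(h^n)/n=0.
\end{equation}
It remains to note that $|\Phi(h)-\Phi(h^n)/n|\leq3$ by \eqref{eq:defect}.
\end{proof}

\subsection{A product of two twists}

Consider an annulus in $\Sg$ with coordinates $(s,r)\in\R/\Z\times I$, where
$I$ is an open interval and $\omega=\rho\,ds\wedge dr$ with $\rho>0$. For
$\chi\in C_c^\infty(I)$, the function $\chi(r)$, extended by zero, has
Hamiltonian vector field $\chi'(r)\rho^{-1}\partial_s$. We call its time-one
map a \emph{twist}. Put $\ell(r)=\int_0^1\rho(s,r)\,ds$. Wherever
$\chi'(r)=j\ell(r)$ with $j\in\Z$, the points make exactly $j$ full turns in
unit time, and so they are fixed by the twist.

\begin{prop}\label{P:example}
There are $f\in\Ham(\Sg)$ and $\varepsilon>0$ such that
$\Phi(f^n)\geq\varepsilon n-1$ for all $n\geq1$.
\end{prop}

\begin{proof}
In the torus $T$ consider the band, the rectangle and the point
$$
W=\{\tfrac14\leq r\leq\tfrac12\},\qquad
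R=(-\tfrac12,\tfrac12)\times(-\tfrac12,\tfrac14),\qquad
x_0=(0,\tfrac18).
$$
The set $V=q^{-1}(R\cup S)$ is open and connected. It contains $x_0$ and is
disjoint from $W$.

Let $h_a$ be a twist in the annulus $\{0<r<\frac12\}\subset T$ with
$\chi'\geq0$ on $(0,\frac14]$ and $\chi'=2\ell$ near $r=\frac18$. Thus points
near $x_0$ make two full turns, and all backward motion takes place in $W$.

Since $S$ has positive genus, $S\setminus\{z\}$ contains a smooth simple closed
curve which is not contractible in $S$. Isotope it within $V$ to a curve $b$
through $x_0$. Let $h_b$ be a twist in an annular neighborhood of $b$ contained
in $V$, such that points near $b$ make one full turn.

Put $f=h_bh_a$. Choose a small disc $B\subset V$ around $x_0$ whose points make
two full turns under $h_a$ and one under $h_b$. Both twists fix $B$ pointwise,
and both preserve $W$ and its complement. We now estimate $\psi(\gamma(f^n,x))$.

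\emph{If $x\in W$, then $\psi(\gamma(f^n,x))\geq-1$.} The trajectory of $x$
stays in $W\subset T$, so $\gamma(f^n,x)\in\Z^2$.

\emph{If $x\notin W$, then $\psi(\gamma(f^n,x))\geq0$.} Let $y\notin W$. The
flow defining $h_a$ either leaves $y$ at rest or moves it in the direction of
increasing $s$, so $\gamma(h_a,y)=a^j$ with $j\geq0$. The flow defining $h_b$
either leaves $y$ at rest or moves it inside $V$. In the latter case the loop
defining $\gamma(h_b,y)$ lies in $R\cup S$, because $R$ is convex and contains
$z$. So in both cases $\gamma(h_b,y)\in K$. By \eqref{eq:cocycle},
$\gamma(f^n,x)$ is a product of non-negative powers of $a$ and elements of $K$.
Reducing such a product never creates a negative power of $a$, so its reduced
word has no letter $a^{-2}$.

\emph{If $x\in B$, then $\psi(\gamma(f^n,x))=n$.} Here $\gamma(h_a,x)=a^2$. The
element $\beta=\gamma(h_b,x)\in K$ is freely homotopic to $q\circ b$, up to
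orientation, and hence is non-trivial. So $\gamma(f^n,x)=(a^2\beta)^n$, and
this word is reduced.

Integrating these three estimates gives $\Phi(f^n)\geq n\cdot\area(B)-1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Take $f$ and $\varepsilon$ from Proposition \ref{P:example}. If $f^n$ is a
product of $m$ autonomous maps, then \eqref{eq:defect} and Proposition
\ref{P:aut} give
$$
\varepsilon n-1\leq\Phi(f^n)\leq3m+3(m-1)\leq 6m.
$$
Hence $\|f^n\|_{\Aut}\geq(\varepsilon n-1)/6$. \qed

\begin{rem}
The argument also recovers the stronger result of \cite{B1} that the
homogeneous quasi-morphisms on $\Ham(\Sg)$ vanishing on all autonomous maps
form an infinite-dimensional space. For a primitive $v\in\Z^2$, define $\Phi_v$
by counting $v^{\pm2}$ instead of $a^{\pm2}$. Its homogenization
$\overline\Phi_v(f)=\lim\Phi_v(f^n)/n$ is a homogeneous quasi-morphism
\cite[Proposition 3.2]{R}, and it vanishes on autonomous maps as in
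\eqref{eq:vanish}. A change of coordinates on $T$ by an element of
$\mathrm{SL}_2(\Z)$ alters the paths $\sigma_y$. This only multiplies
$\gamma(f,x)$ on both sides by elements of $\Z^2$, so it does not affect the
homogenizations. Let $f_v$ be the map of Proposition \ref{P:example},
constructed in coordinates in which $v=(1,0)$. Then $\overline\Phi_v(f_v)>0$.
If $w\neq v^{\pm1}$ is primitive, then $\overline\Phi_w(f_v)=0$, because
$\gamma(f_v^n,x)$ lies in $\Z^2$ for $x\in W$ and in $\langle v\rangle*K$ for
$x\notin W$. So the $\overline\Phi_v$, one for each pair $v^{\pm1}$, are
linearly independent.
\end{rem}

\end{document}
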